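\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{The cocompact space form problem for products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\step}[2]{\bigskip\noindent Step #1: #2\bigskip}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\section{Introduction}

We determine which groups of finite virtual cohomological dimension act freely, properly, and cocompactly on the product of some spheres with a Euclidean space. The main theorem comes first, followed by the history of the problem, the classification as a corollary, and the proofs.

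Throughout, $k\geq 3$, and the factors of a product of spheres have dimension at least two. Call a group $\G$ {\em $k$-Euclidean} if it is finitely presented, simply-connected at infinity, and
$$
H^j(\G;\Z\G)\cong\begin{cases}\Z & j=k,\\ 0& j\neq k.\end{cases}
$$
Such a group has one end. It may have torsion.

\begin{theorem}\label{main}
Let $X$ be a product of spheres and let $K$ be a finite complex with $\pi_1K=\G$ and $\wt K\simeq X$. If $\G$ is $k$-Euclidean, then for all large $n$ it acts smoothly, freely, properly, and cocompactly on
$$X\times S^n\times\R^k .$$
Conversely, a group which acts freely, properly, and cocompactly by homeomorphisms on $X\times\R^k$ is $k$-Euclidean and of type $FP_\infty$.
\end{theorem}

The space form problem for infinite groups, raised by Wall (see \cite{W2} and the survey \cite{HP2}), asks which groups act freely and properly on some $S^n\times\R^k$, and which do so with compact quotient. Connolly and Prassidis \cite{CP} answered the first question for countable groups of finite virtual cohomological dimension. Such a group acts if and only if its Farrell cohomology is periodic, that is, if and only if it contains no $\Z/p\times\Z/p$ for any prime $p$. Adem and Smith \cite{AS} later treated groups without the dimension hypothesis.

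The compact case is more delicate. Among groups of finite virtual cohomological dimension, only virtual Poincar\'e duality groups can occur. For torsion-free groups with a finite classifying space one can use the boundary of a regular neighborhood of that space, an idea found in the work of Spivak \cite{Sp} and Johnson \cite{J}. With torsion there are surgery obstructions. Hambleton and Pedersen \cite{HP1} decided which semidirect products of $\Z^k$ by a dihedral group $D_{2p}$, $p$ an odd prime, act cocompactly on some $S^n\times\R^k$. Some do, but the direct product does not.

With several spheres, the restriction on finite subgroups should disappear. There is one easy case. Suppose $\G$ already acts properly and cocompactly on $\R^k$ and has a torsion-free normal subgroup with finite quotient $G$. Then one multiplies by a free $G$-action on a product of spheres. To use this in general one would have to solve both the manifold realization problem for Poincar\'e duality groups and the generalized Nielsen realization problem, and the latter has a negative answer \cite{BW}. Theorem \ref{main} needs no action on $\R^k$.

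The corresponding theorem for finite groups, with no Euclidean factor, is due to J.~F.~Davis \cite{D}, and Steps 3 and 6 below use his argument. For an infinite group the covering manifold is not compact, and most of our work goes into identifying its end. The complexes required by Theorem \ref{main} are supplied by our second result.

\begin{theorem}\label{complexes}
A group $\G$ is the fundamental group of a finite complex whose universal cover is homotopy equivalent to a product of spheres in each of the following cases.
\begin{enumerate}
\item[(a)] $\G$ is finitely presented and has a subgroup of finite index of type $FP$.
\item[(b)] $\G$ acts properly, cellularly, and cocompactly on a contractible complex.
\end{enumerate}
In case (a), if $\G$ contains no $\Z/p\times\Z/p$, one sphere is enough.
\end{theorem}

The last assertion extends Swan's theorem on finite groups \cite{Sw2}, and its proof uses his induction theorem. Part (b) adapts the construction of \"Unl\"u and Yal\c c\i n \cite{UY}, using the vector bundles of L\"uck and Oliver \cite{LO}.

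A Poincar\'e duality group of dimension $k$ is a group of type $FP$ whose cohomology with group ring coefficients is as displayed above. This cohomology is unchanged on passing to a subgroup of finite index, and a group of type $FP_\infty$ with finite cohomological dimension is of type $FP$; see \cite[Chapter VIII]{Br}. So the two theorems give the classification.

\begin{corollary}\label{class}
For a group $\G$ of finite virtual cohomological dimension, the following are equivalent.
\begin{enumerate}
\item $\G$ acts freely, properly, and cocompactly by homeomorphisms on $P\times\R^k$ for some product of spheres $P$.
\item $\G$ has a smooth action of this kind.
\item $\G$ is finitely presented, is simply-connected at infinity, and is virtually a Poincar\'e duality group of dimension $k$.
\end{enumerate}
\end{corollary}

For groups with periodic cohomology, one extra sphere removes every obstruction in Wall's problem.

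\begin{corollary}\label{two}
A group which satisfies the conditions of Corollary \ref{class} and has periodic Farrell cohomology acts smoothly, freely, properly, and cocompactly on $S^m\times S^n\times\R^k$ for some $m$ and $n$.
\end{corollary}

The group $D_{2p}\times\Z^k$ shows that two spheres can be necessary. We do not decide for which groups one sphere suffices, so Wall's problem in its original form is not settled here.

Now let $\G$ be a hyperbolic group with boundary $S^{k-1}$. Its Rips complex satisfies (b). By Bestvina and Mess \cite{BM}, the boundary is a $Z$-set in the compactified Rips complex and $H^j(\G;\Z\G)\cong\wt H^{j-1}(S^{k-1})$, so $\G$ is $k$-Euclidean. Torsion-free groups of this kind are treated, with sharper conclusions, in \cite{BLW} and \cite{FLW}. The next corollary does not require a torsion-free subgroup of finite index.

\begin{corollary}
A hyperbolic group with boundary $S^{k-1}$ acts smoothly, freely, properly, and cocompactly on $P\times\R^k$ for some product of spheres $P$.
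\end{corollary}

\section{Proof of Theorem \ref{main}}

Let $K$ be a finite complex with $\pi_1K=\G$ and $\wt K\simeq X$. We thicken $K$ and compactify the universal cover of the thickening by adding a face at infinity. The result is $X$ times a disk, and the new face turns out to be a standard tube in its boundary. The group acts on the complement of this tube. There are seven steps. The first two do not assume that $\G$ is $k$-Euclidean.

\step{1}{For each $c$, there is a finite complex $K'$ and a map $K\to K'$ inducing an isomorphism on $\pi_1$, such that $\wt{K'}$ is $c$-connected and has finitely generated free homology.}

Let $J_m$ be the join of $m$ copies of $\wt K$, with the diagonal action of $\G$. The action is free. The space $J_m$ is homotopy equivalent to the $m$-fold join of $X$, so its homology is finitely generated and free, and its connectivity tends to infinity with $m$.

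The quotient $J_{m+1}/\G$ is the double mapping cylinder of
$$
K\longleftarrow(\wt K\times J_m)/\G\longrightarrow J_m/\G .
$$
The middle space is a bundle over the finite complex $K$ with homotopy finite fiber, so it is homotopy finite. By induction every $J_m/\G$ is homotopy finite. Take $K'\simeq J_m/\G$ for large $m$.

In particular, $\G$ is of type $FP_\infty$.

\step{2}{Compute cohomology with compact supports, and prove the converse.}

\begin{lemma}\label{LH}
Let $L$ be a finite complex with fundamental group $\G$, and suppose $H_*(\wt L)$ is finitely generated and free. Then the natural map $H^*(\G;\Z\G)\to H^*(L;\Z\G)=H^*_c(\wt L)$ and the cup product give an isomorphism
$$
H^*(\G;\Z\G)\otimes H^*(\wt L)\xrightarrow{\ \cong\ }H^*_c(\wt L).
$$
\end{lemma}

\begin{proof}
Let $\Z^\G$ be the ring of all functions $\G\to\Z$. It acts on the finitely supported functions $\Z\G$ by pointwise multiplication. We have $H^*(L;\Z^\G)=H^*(\wt L)$, and the pairing of coefficients induces the cup product $H_c^*(\wt L)\otimes H^*(\wt L)\to H^*_c(\wt L)$.

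Consider the Serre spectral sequences of $\wt L\to L\to B\G$ with these two coefficient systems. The one for $\Z^\G$ is concentrated in the column $p=0$ by Shapiro's lemma, and that column is $H^*(\wt L)$. The one for $\Z\G$ is a module over it, with
$$
E_2^{p,q}=H^p\bigl(\G;H^q(\wt L)\otimes\Z\G\bigr).
$$
Multiplication $E_2^{p,0}\to E_2^{p,q}$ by $a\in H^q(\wt L)$ is induced, up to sign, by the $\G$-map $g\mapsto ga\otimes g$. As $a$ runs through a basis, these maps exhibit $H^q(\wt L)\otimes\Z\G$ as a finite direct sum of copies of $\Z\G$. Hence multiplication is an isomorphism $E_2^{p,0}\otimes H^q(\wt L)\to E_2^{p,q}$. Both factors consist of permanent cycles, so the spectral sequence collapses and the lemma follows.
\end{proof}

Suppose that a group $\G$ acts freely, properly, and cocompactly on $X\times\R^k$. The quotient is a closed topological manifold, so it is homotopy equivalent to a finite complex $L$. The equivalence lifts to a proper homotopy equivalence $\wt L\simeq X\times\R^k$. Thus $\G$ is finitely presented and simply-connected at infinity, and it is of type $FP_\infty$ by Step 1. Lemma \ref{LH} gives
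$$
H^*(\G;\Z\G)\otimes H^*(X)\cong H^*_c(X\times\R^k)\cong H^{*-k}(X).
$$
Since $H^*(X)$ is free of finite nonzero rank, the total group $H^*(\G;\Z\G)$ is infinite cyclic. Comparing lowest degrees shows that it lies in degree $k$. This proves the converse.

From now on $\G$ is $k$-Euclidean. Fix a generator of $H^k(\G;\Z\G)$, and let $U\in H^k_c(\wt K)$ be its image. Lemma \ref{LH} says that
\begin{equation}\label{thom}
U\cup-\ :\ H^j(\wt K)\longrightarrow H^{j+k}_c(\wt K)
\end{equation}
is an isomorphism for every integer $j$. The same holds for $K'$ and its class $U'$.

\step{3}{Thicken $K$ to a compact smooth manifold $N$. The manifold $M=\partial\wt N$ is the universal cover of $\partial N$ and has finitely generated homology.}

We may take $K$ to be a simplicial complex. Choose any $n\geq\dim X+k$ for which
$$
d=\dim X+n+k+1
$$
is at least $2\dim K+3$ and at least $7$. Embed $K$ in $\R^d$ and let $N$ be a smooth regular neighborhood. Then $N\simeq K$, the manifold $N$ is parallelizable, and $\pi_1\partial N\to\pi_1N$ is an isomorphism by general position; see \cite[Steps 2--5]{D}. So $M$ is the universal cover of the closed manifold $\partial N$, and $\G$ acts on it smoothly, freely, properly, and cocompactly. We must show that $M$ is diffeomorphic to $X\times S^n\times\R^k$.

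The inclusion $\wt K\to\wt N$ is a proper homotopy equivalence. By duality and \eqref{thom},
$$
H_j(\wt N,M)\cong H_c^{d-j}(\wt N)\cong H^{d-j-k}(X).
$$
The exact sequence of the pair now shows that $H_*(M)$ is finitely generated.

\step{4}{Write $\wt N=V-E$, where $V$ is a compact smooth manifold and $E\subset\partial V$ is a compact submanifold of codimension zero. The spaces $E$, $\partial E$, and $\partial V$ are simply-connected.}

We use the boundary theorem of Browder, Levine, and Livesay \cite{BLL} together with its relative version, due to Siebenmann \cite[Chapter X]{Si}. Applied first to $\partial W$ and then to $W$, they give the following.

\begin{quote}
{\em Let $W$ be a smooth manifold of dimension at least $7$. Suppose that each of $W$ and $\partial W$ is simply-connected, has one end, is simply-connected at infinity, and has finitely generated homology. Then $W$ is diffeomorphic to $V-E$, where $V$ is a compact smooth manifold and $E$ is a compact codimension zero submanifold of $\partial V$.}
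\end{quote}

Both $\wt N$ and $M$ are universal covers of compact manifolds with fundamental group $\G$. They therefore have one end and are simply-connected at infinity, and the theorem applies to $W=\wt N$. Note that $M=\partial V-E$.

The end of $\wt N$ has a basis of neighborhoods of the form $E\times(0,\varepsilon)$, and the end of $M$ has a basis of the form $\partial E\times(0,\varepsilon)$. Hence $E$ and $\partial E$ are connected and simply-connected. The closure of $M$ in $\partial V$ is simply-connected, so $\partial V$ is simply-connected by van Kampen's theorem.

We have $V\simeq X$ and $H^*(V,E)=H^*_c(\wt N)$. We regard $U$ as an element of $H^k(V,E)$.

\step{5}{There is a map $\rho:E\to S^{k-1}$ which, together with the inclusion into $V$, gives a homotopy equivalence $E\to V\times S^{k-1}$.}

Take $K'$ as in Step 1 with $c=d+2$. Steps 3 and 4 apply to $K'$, in some large dimension, and give $N'$ and a compact pair $(V',E')$. The map $K\to K'$ induces an isomorphism of fundamental groups, so it gives a proper map $\wt N\to\wt{N'}$. This map carries a small collar of the first end into a collar of the second. We obtain a map of pairs
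$$
f:(V,E)\to(V',E'),\qquad f^*U'=U .
$$

The space $V'$ is $c$-connected. By \eqref{thom} for $K'$, the only nonzero group $H^j(V',E')$ with $j\leq c$ is the infinite cyclic group generated by $U'$. Hence $U'=\delta u'$ for a generator $u'$ of $H^{k-1}(E')$, and $E'$ has the homology of $S^{k-1}$ through degree $c-2$. Since $E'$ is simply-connected, the Hurewicz theorem gives a $(c-2)$-connected map $i:S^{k-1}\to E'$. As $\dim E<c-2$, the restriction $f|_E$ is homotopic to $i\circ\rho$ for some $\rho:E\to S^{k-1}$. The class $s=i^*u'$ generates $H^{k-1}(S^{k-1})$, and $\delta\rho^*s=U$.

Extend $\rho$ to a map $\bar\rho:V\to D^k$ and consider
$$
(\mathrm{id},\bar\rho):(V,E)\longrightarrow(V\times D^k,\,V\times S^{k-1}).
$$
On the first terms this is a homotopy equivalence. On relative cohomology it sends $a\times\delta s$ to $a\cup U$, so it is an isomorphism by \eqref{thom}. By the five lemma, $E\to V\times S^{k-1}$ is an isomorphism on cohomology. Both spaces are simply-connected compact manifolds, so it is a homotopy equivalence.

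\step{6}{$V$ is diffeomorphic to $X\times D^{n+k+1}$.}

Here we argue as in \cite[Steps 6 and 7]{D}. Since $d>2\dim X$, a homotopy equivalence $X\to\inte V$ is homotopic to an embedding. Its normal bundle is stably trivial, because $V$ and $X$ are stably parallelizable. The rank of this bundle exceeds $\dim X$, so it is trivial.

Remove the interior of a tubular neighborhood $X\times D^{n+k+1}$ from $V$. What remains is simply-connected by general position, and both of its boundary components are simply-connected. Its homology relative to the inner boundary is $H_*(V,X)=0$. By the h-cobordism theorem it is a product, which proves the claim.

From now on we identify $V$ with $X\times D^{n+k+1}$ and $\partial V$ with $X\times S^{n+k}$.

\step{7}{Move $E$ to a standard position and identify its complement.}

By Step 5 there is a homotopy equivalence $g:X\times S^{k-1}\to\inte E$ whose composite with the projection $\partial V\to X$ is homotopic to the projection onto $X$. Its composite with $\partial V\to S^{n+k}$ is null-homotopic for dimension reasons. So, as a map to $\partial V$, it is homotopic to the standard inclusion $X\times S^{k-1}\subset X\times S^{n+k}$.

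The inequality $n\geq\dim X+k$ gives
$$
\dim\partial V\geq 2\dim(X\times S^{k-1})+2 .
$$
By general position we may take $g$ to be an embedding, and it is then isotopic in $\partial V$ to the standard one. After an ambient isotopy, the interior of $E$ contains a standard tube
$$
T=X\times S^{k-1}\times D^{n+1},
$$
and $T\to E$ is a homotopy equivalence.

The manifold $E-\inte T$ is simply-connected by general position. Its boundary components are $\partial E$ and $X\times S^{k-1}\times S^n$. Both are simply-connected, the second because $k\geq3$. Excision gives $H_*(E-\inte T,\partial T)=H_*(E,T)=0$. So $E-\inte T$ is an h-cobordism, and hence a product. Thus $\partial V-\inte T$ is obtained from $\partial V-\inte E$ by attaching a collar. Taking interiors,
$$
M=\partial V-E\ \cong\ \partial V-T\ \cong\ X\times S^n\times\R^k .
$$
This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{complexes}}

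We use Wall's finiteness theory \cite{W1}. Call a chain complex of $\Z\G$-modules {\em perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules. A connected CW-complex with finitely presented fundamental group $\G$ is finitely dominated exactly when the chain complex of its universal cover is perfect. It is homotopy finite exactly when, in addition, the class of that chain complex vanishes in $\wt K_0(\Z\G)$.

In the first three steps $\G$ is as in (a). Choose a normal subgroup $\G_0$ of finite index and of type $FP$, and put $G=\G/\G_0$.

\step{1}{Construct the complex in case (a).}

Let $G$ act smoothly and freely on a product of spheres $P$; such actions exist by \cite{D}. The space $(E\G\times P)/\G$ is a bundle over the closed manifold $P/G$ with fiber $B\G_0$. The fiber is finitely dominated, and hence so is the total space. By the product formula \cite{Ge}, the product of a finitely dominated complex with $S^3$ is homotopy finite. The resulting complex has fundamental group $\G$, and its universal cover is homotopy equivalent to $P\times S^3$.

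\step{2}{If $\G$ contains no $\Z/p\times\Z/p$, construct finitely dominated complexes covered by homotopy spheres, with finiteness obstructions $\sigma,2\sigma,3\sigma,\dots$.}

By \cite{CP} there is a finite-dimensional free $\G$-complex $Y$ which is homotopy equivalent to a sphere. After replacing $Y$ by its fourfold join, we have $Y\simeq S^{2r-1}$ with $r\geq2$, and $\G$ acts trivially on homology. In the derived category of $\Z\G$, the chain complex of $Y$ is then the fiber of a morphism
$$
e:\Z\to\Z[2r],\qquad e\in H^{2r}(\G;\Z).
$$
This complex is finite-dimensional, and its homology modules are of type $FP_\infty$, so it is perfect.

For a cohomology class $x$ of even degree whose fiber is perfect, let $\sigma(x)\in K_0(\Z\G)$ be the class of the fiber. If $x$ and $y$ have perfect fibers, the octahedral axiom shows that $xy$ does too, and that
$$
\sigma(xy)=\sigma(x)+\sigma(y).
$$
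The chain complex of the $j$-fold join $Y_j$ is the fiber of $e^j$. So $Y_j/\G$ is finitely dominated, and its finiteness obstruction is the image of $j\sigma$, where $\sigma=\sigma(e)$.

\step{3}{The element $\sigma$ has finite order.}

Let $H$ be a cyclic subgroup of $G$ with generator $t$, and let $\G_H$ be its preimage in $\G$. The complex
$$
\Z H\xrightarrow{\ t-1\ }\Z H
$$
is the fiber of a class $e_H\in H^2(\G_H;\Z)$. As a $\Z\G_H$-module, $\Z H$ is induced from the trivial $\Z\G_0$-module, so it is perfect. Hence $e_H$ has perfect fiber and $\sigma(e_H)=0$ in $K_0(\Z\G_H)$.

We compare $e_H$ with the restriction of $e$ in the Farrell cohomology ring $\widehat H^*(\G_H;\Z)$; see \cite[Chapter X]{Br}. Both are units, since their fibers are perfect. Farrell cohomology agrees with ordinary cohomology above the virtual cohomological dimension, so $\widehat H^0(\G_H;\Z)\cong H^{2j}(\G_H;\Z)$ for large $j$. This group is finitely generated, because $\G_H$ is of type $FP_\infty$, and it is annihilated by $|H|$. So $\widehat H^0(\G_H;\Z)$ is a finite ring, and its unit $e\,e_H^{-r}$ has finite order.

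It follows that $e^j=e_H^{rj}$ in the ordinary cohomology of $\G_H$ for some large $j$. The restriction of $j\sigma$ to $\G_H$ is then $rj\,\sigma(e_H)=0$. Choose one $j$ which works for all cyclic subgroups $H$.

Let $R(G)$ be the Grothendieck ring of $\Z G$-lattices. It acts on $K_0(\Z\G)$ by tensor product over $\Z$. Swan's induction theorem \cite{Sw1} says that some positive integer $q$ can be written in $R(G)$ as
$$
q=\sum_{H\text{ cyclic}}\mathrm{ind}_H^G(a_H),\qquad a_H\in R(H).
$$
By Frobenius reciprocity,
$$
qj\sigma=\sum_H\mathrm{ind}_{\G_H}^{\G}\bigl(a_H\cdot\mathrm{res}^{\G}_{\G_H}(j\sigma)\bigr)=0 .
$$
Thus $Y_{qj}/\G$ is homotopy finite, and its universal cover is homotopy equivalent to a sphere.

\step{4}{Construct the complex in case (b).}

We use the following result of L\"uck and Oliver \cite[Section 2]{LO}.

\begin{quote}
{\em Let $\mathcal F$ be a family of finite subgroups of $\G$ of bounded order, and let $(V_H)_{H\in\mathcal F}$ be complex representations whose isomorphism classes are compatible with restriction and conjugation. Let $Z$ be a finite-dimensional $\G$-complex with isotropy groups in $\mathcal F$. Then for some $q>0$ there is a $\G$-vector bundle over $Z$ whose fiber at each point $z$ is isomorphic to $qV_{\G_z}$.}
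\end{quote}

Let $Z_0$ be a contractible, proper, cocompact $\G$-complex, and let $m$ be a common multiple of the orders of its isotropy groups. Let $\mathcal F_j$ be the family of subgroups $H$ such that $|H|$ divides $m$ and $m/|H|\geq j$. For $0\leq j\leq m$ we construct a cocompact $\G$-complex $Z_j$ which has isotropy groups in $\mathcal F_j$ and is homotopy equivalent to a product of $j$ spheres.

Suppose $Z_j$ is given, with $j<m$. For $H\in\mathcal F_j$, let $V_H$ be obtained from $m/|H|$ copies of the regular representation $\C H$ by removing $j$ trivial summands. Its character is $m-j$ at the identity and $-j$ elsewhere, so these representations are compatible. Let $\xi$ be a $\G$-vector bundle over $Z_j$ realizing a multiple of them, and give it an invariant metric.

The underlying space of $Z_j$ is homotopy finite. The group of stable fiber homotopy classes of sphere bundles over a connected finite complex is finite \cite{At}. So after replacing $\xi$ by a sufficiently large and divisible multiple, its sphere bundle $S(\xi)$ is fiber homotopy trivial when the action is forgotten. Then $S(\xi)$ is homotopy equivalent to a product of $j+1$ spheres.

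An isotropy group $H$ of $S(\xi)$ lies in $\mathcal F_j$ and fixes a nonzero vector of $V_H$. Hence $m/|H|-j\geq1$, so $H\in\mathcal F_{j+1}$. Triangulate the fiber sphere equivariantly over each of the finitely many orbits of cells of $Z_j$. This gives a cocompact $\G$-complex $Z_{j+1}$, equivariantly homotopy equivalent to $S(\xi)$, with isotropy groups in $\mathcal F_{j+1}$.

The family $\mathcal F_m$ contains only the trivial group, so $Z_m/\G$ is the required finite complex. This proves Theorem \ref{complexes}.

\begin{remark}
Simple connectivity at infinity cannot be omitted from Corollary \ref{class}. It fails for the fundamental groups of the closed aspherical manifolds constructed by M.~W.~Davis \cite{MD}. However, if $\G$ is any finitely presented virtual Poincar\'e duality group of dimension $k$, then $\G$ has one end, so $\G\times\Z$ is simply-connected at infinity. Hence $\G\times\Z$ always acts smoothly, freely, properly, and cocompactly on $P\times\R^{k+1}$ for some product of spheres $P$.
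\end{remark}

\end{document}
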